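\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fm}{\multimap}
\newcommand{\fli}{\Rightarrow}
\newcommand{\pa}{\mathord{\S}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\Ot}{\widetilde{O}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{problem}{Problem}

\title{Typing system F terms in Dual Light Affine Logic\\
is equivalent to linear programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atassi, Baillot and Terui gave a polynomial time procedure deciding whether a
Church-style system F term is typable in Dual Light Affine Logic (DLAL). Their
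procedure works on the term together with the types of all its subterms. We show
that, for this measure of size, the problem is equivalent to the feasibility of
general sparse linear programs under linear time reductions in both directions.
In particular it is P-complete. We also obtain a polynomial time bound, and a
linear program of linear size, in terms of the term as it is written, which can
be exponentially smaller. For simply typed terms we find a typing of least depth
in time linear in the annotated term. For polymorphic terms, typability at depth
at most $d$ is NP-complete for every fixed $d\geq1$.
\end{abstract}

\section{Introduction}

Type systems derived from Light linear logic \cite{Gir98} certify that a program
runs in polynomial time. In Dual Light Affine Logic (DLAL) \cite{BT04} the
certificate applies to ordinary $\beta$-reduction, so programs can be written in
lambda-calculus and the search for a certificate can be left to a compiler. This
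paper is about the cost of that search.

\textbf{Inference.} Atassi, Baillot and Terui \cite{ABT06,ABT07} proved that DLAL
typability of a system F term is decidable in polynomial time. They generate a
quadratic number of constraints, each of up to linear length, solve the boolean
ones, and pass the rest to a linear programming solver.

This leaves two questions. The first concerns the size of the input. The
procedure handles the type of every subterm explicitly, so it is polynomial in
the \emph{annotated size} $N$, which counts all these types. A programmer writes
types only at binders and type applications, and $N$ can be exponential in this
\emph{written size} $n$. The second question is the true complexity of the
problem. Its constraints come from paths in a tree, and one might hope to solve
them by a graph algorithm in linear time.

\textbf{Contribution.} Our main result (Theorem~\ref{t-main}) has three parts.
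\begin{enumerate}
\item DLAL typing reduces in time $O(\min(N,n^2))$ to the feasibility of a linear
program.
\item This program can be cut down to size $O(n)$ in time polynomial in $n$, and
to size $O(n\log n)$ in randomized time $\Ot(n^2)$.
\item Conversely, every linear program of size $s$ translates in time $O(s)$ into
a term with $N=O(s)$, which is typable exactly when the program is feasible.
\end{enumerate}
So typing is polynomial in the written size, and the reduction to linear
programming is optimal: for every $c\geq1$, typing can be decided in time
$O(N^c)$ if and only if linear programs can be decided in time $O(s^c)$.

The hardness comes from instantiating quantifiers whose variable occurs at
different levels. When this is excluded, in particular for simply typed terms,
time $O(N)$ suffices, and we even obtain a typing of least depth
(Theorem~\ref{t-uniform}). The depth determines the degree of the certified time
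bound. For general terms we show that minimizing it is NP-hard, and that it can
be exponentially large (Theorem~\ref{t-depth}).

Our lower bounds are reductions, not unconditional time bounds. For the written
size we obtain the equivalence with linear programming only for randomized
algorithms and exponents $c\geq2$. We do not treat untyped terms.

\textbf{Related work.} The best previous upper bound that we know of is that of
\cite{ABT06,ABT07}, and we know of no previous hardness result for this problem.
From these papers we take the general form of the typability conditions and the
idea of fixing the least boolean solution first. The reconstruction of boxes and
the scaling of rational solutions go back to the treatment of Elementary affine
logic in \cite{BT05}. Baillot and Hofmann \cite{BH10} use arithmetic constraints
on box depths to infer intuitionistic linear types in polynomial time. Indexing
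by absolute depths appears in \cite{BT04} and, in another form, in \cite{BM10}.
Our comparison of shared types follows linear unification \cite{PW78,CAS19}, and
our sampling of equations follows Clarkson \cite{Cla95}. Equivalences with linear
programming were proved for two-commodity flow by Itai \cite{Ita78} and, in
nearly linear time, by Ding, Kyng and Zhang \cite{DKZ22}. Like them, we start
from linear equations with small coefficients and nonnegative unknowns.

\medskip
\textbf{Notations.} Running times refer to a RAM with words of logarithmic
length, and names and indices take one word. $\Ot$ hides polylogarithmic factors.
Application associates to the left.

\section{System F, DLAL and the size of terms}

The types and terms of system F are
\[
T,U::=\al\mid T\to U\mid\forall\al.T,\qquad
M,P,Q::=x\mid\la x^T.P\mid PQ\mid\La\al.P\mid P\{U\}.
\]
All terms are assumed to be well typed, which includes the eigenvariable
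condition for $\La$. Bound variables are distinct from each other and from free
variables. A \emph{node} is an occurrence of a subterm, and $T_v$ is the type of
the node $v$. The nodes $\la x.P$ and $\La\al.P$ are \emph{binders}. The
annotations $T$ of $\la x^T$ and the arguments $U$ of $P\{U\}$ are the
\emph{written types}.

The \emph{written size} $n$ of a term is its number of symbols in the grammar
above. Its \emph{annotated size} is $N=n+\sum_v|T_v|$. To see the gap, put
\[
R_0=\la x^{\al_0}.x,\qquad R'_0=\la f^{\al_0\to\al_0}.f,\qquad
R_{i+1}=(\La\al_i.R_i)\{\al_{i+1}\to\al_{i+1}\},
\]
and define $R'_{i+1}$ from $R'_i$ in the same way. The term $\La\al_k.R'_kR_k$
has $n=O(k)$, but the type of $R_k$ has $2^{k+1}$ leaves. The unification step of
\cite{ABT06} visits all of them.

The types of DLAL are
\[
A,B,C::=\al\mid A\fm B\mid A\fli B\mid\pa A\mid\forall\al.A .
\]
We write $\to_0$ for $\fm$ and $\to_1$ for $\fli$, and call the index the
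\emph{mode} of the arrow. Erasing modes and $\pa$ gives a system F type $A^-$,
which $A$ is said to \emph{decorate}. Every type is uniquely of the form
$A=\pa^{h(A)}F$ where $F$ does not begin with $\pa$. We call $h(A)$ the
\emph{level} of $A$ and $F$ its \emph{core}.

Figure~\ref{f-rules} gives the rules, as in \cite{ABT07}. In a judgement
$\Gamma;\Delta\vdash M:A$, the variables of $\Gamma$ are \emph{nonlinear} and
those of $\Delta$ are \emph{linear}.

\begin{figure}[ht]
\small
\[
\begin{array}{cc}
\multicolumn{2}{c}{\dfrac{}{;x:A\vdash x:A}\ (\mathrm{Id})}\\[3ex]
\dfrac{\Gamma;\Delta,x:A\vdash P:B}{\Gamma;\Delta\vdash\la x^{A^-}.P:A\fm B}\ (\fm\mathrm{i})&
\dfrac{\Gamma_1;\Delta_1\vdash P:A\fm B\quad\Gamma_2;\Delta_2\vdash Q:A}
{\Gamma_1,\Gamma_2;\Delta_1,\Delta_2\vdash PQ:B}\ (\fm\mathrm{e})\\[3ex]
\dfrac{\Gamma,x:A;\Delta\vdash P:B}{\Gamma;\Delta\vdash\la x^{A^-}.P:A\fli B}\ (\fli\mathrm{i})&
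\dfrac{\Gamma;\Delta\vdash P:A\fli B\quad;z:C\vdash Q:A}
{\Gamma,z:C;\Delta\vdash PQ:B}\ (\fli\mathrm{e})\\[3ex]
\dfrac{\Gamma_1;\Delta_1\vdash P:A}{\Gamma_1,\Gamma_2;\Delta_1,\Delta_2\vdash P:A}\ (\mathrm{Weak})&
\dfrac{\Gamma,x_1:A,x_2:A;\Delta\vdash P:B}{\Gamma,x:A;\Delta\vdash P[x/x_1,x/x_2]:B}\ (\mathrm{Cntr})\\[3ex]
\dfrac{;\Gamma,\Delta\vdash P:A}{\Gamma;\pa\Delta\vdash P:\pa A}\ (\pa\mathrm{i})&
\dfrac{\Gamma_1;\Delta_1\vdash Q:\pa A\quad\Gamma_2;\Delta_2,x:\pa A\vdash P:B}
{\Gamma_1,\Gamma_2;\Delta_1,\Delta_2\vdash P[Q/x]:B}\ (\pa\mathrm{e})\\[3ex]
\dfrac{\Gamma;\Delta\vdash P:A}{\Gamma;\Delta\vdash\La\al.P:\forall\al.A}\ (\forall\mathrm{i})&
\dfrac{\Gamma;\Delta\vdash P:\forall\al.A}{\Gamma;\Delta\vdash P\{C^-\}:A[C/\al]}\ (\forall\mathrm{e})
\end{array}
\]
\caption{The rules of DLAL. In $(\fli\mathrm{e})$ the declaration $z:C$ is
optional. In $(\forall\mathrm{i})$, $\al$ is not free in $\Gamma,\Delta$. The
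substitution in $(\pa\mathrm{e})$ captures no term or type variable.}
\label{f-rules}
\end{figure}

The \emph{depth} of a derivation is the largest number of premises of
$(\pa\mathrm{i})$ and right premises of $(\fli\mathrm{e})$ on one branch. A
lambda-term $t$ with a derivation of depth $d$ normalizes in at most $|t|^{2^d}$
$\beta$-steps \cite[Theorem 13]{BT04}. Binary words have the type
\[
W=\forall\al.(\al\fm\al)\fli(\al\fm\al)\fli\pa(\al\fm\al).
\]

We compare the following two problems.

\begin{problem}[DLAL typing]
Given a closed system F term $M$, decide whether $\vdash M:A$ is derivable for
some $A$.
\end{problem}

\begin{problem}[LP]
Given a finite system of linear equations and weak inequalities with integer
coefficients, decide whether it has a rational solution.
\end{problem}

An LP instance is given sparsely. Its \emph{size} is the number of constraints
and unknowns plus the total binary length of its nonzero coefficients. LP is in P
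\cite{Kha79}, and it is P-hard under logspace reductions \cite{DLR79}.

\section{Characterizing typability by markings}

\subsection{Markings}

We record for each node the number of boxes around it, and its type as seen from
outside all boxes. A \emph{marking} of a possibly open term $M$ consists of
\begin{itemize}
\item a mode $m_x\in\{0,1\}$ and a decoration $B_x$ of the type of $x$, for each
term variable $x$;
\item a decoration of each type argument;
\item a depth $\delta(v)\in\NN$ and a decoration $A_v$ of $T_v$, for each node $v$.
\end{itemize}
We call $x$ linear if $m_x=0$ and nonlinear otherwise. We write $\delta_x$ for
the depth of its binder, with $\delta_x=0$ if $x$ is free. Four conditions are
required.

\medskip
\textbf{Local typing condition (T).} For each node $v$, with $d=\delta(v)$, the
relevant line below holds for some $A$, $B$, $m$. In the last line $C$ is the
chosen decoration of $U$.
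\[
\begin{array}{lll}
v=x:& d=\delta_x,& A_v=\pa^{d+m_x}B_x;\\
v=\la x.P:& A_P=\pa^dB,& A_v=\pa^d(B_x\to_{m_x}B);\\
v=PQ:& A_P=\pa^d(A\to_mB),\quad A_Q=\pa^{d+m}A,& A_v=\pa^dB;\\
v=\La\al.P:& A_P=\pa^dB,& A_v=\pa^d\forall\al.B;\\
v=P\{U\}:& A_P=\pa^d\forall\al.B,& A_v=\pa^d(B[C/\al]).
\end{array}
\]
An application is \emph{nonlinear} if $m=1$. Note that the types of $v$ and of its
children have level at least $\delta(v)$. For a binder, $\delta(v)=h(A_v)$. For an
application or a type application, $\delta(v)=h(A_P)$.

\textbf{Linearity condition (L).} A linear variable occurs at most once.

\textbf{Scope condition (S).} If a node $v$ lies below a binder $b$, and the term
or type variable bound by $b$ is written somewhere in $v$, then
$\delta(v)\geq\delta(b)$.

\textbf{Bang condition (B).} Let $v=PQ$ be a nonlinear application. Then every
non-variable node of $Q$ has depth greater than $\delta(v)$. Moreover $Q$ contains
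at most one free occurrence of a term variable, and if that variable is $z$ then
$m_z=1$ and $\delta_z=\delta(v)$.

\medskip
The \emph{depth of the marking} is the maximum of $\delta(v)$ over all nodes,
where an occurrence of a nonlinear variable counts for $\delta(v)+1$.

\subsection{Correctness of the conditions}

\begin{prop}\label{p-mark}
The judgement $\Gamma;\Delta\vdash M:A$ has a derivation of depth at most $D$ if
and only if $M$ has a marking of depth at most $D$ in which $A_M=A$ and each free
variable has the mode and type given to it by $\Gamma;\Delta$.
\end{prop}

This is a version, with depths, of the characterization by pseudo-terms in
\cite{ABT06}. One condition differs: (S) looks at the type variables written in a
subterm, and not at those in its type. The two differ when a vacuous quantifier is
instantiated. A full proof is given in the Appendix.

\section{Parameters and constraints}

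Fix a closed term $M$. We describe its markings by constraints on $O(n)$
parameters.

\subsection{Offsets and parameters}

View a DLAL type as the syntax tree of its erasure, with a mode on each arrow and
an \emph{offset} on each edge. The offset is the number of $\pa$ in front of the
subtree that the edge enters, plus one for the left edge of an arrow of mode $1$.
A decoration of a system F type is thus a choice of a level, of modes, and of
offsets in $\NN$, subject to one requirement:
\begin{equation}\label{e-adm}
\text{the left edge of an arrow of mode $1$ has offset at least $1$.}
\end{equation}
The substitution $[C/\al]$ replaces each leaf $\al$ by the core of $C$ and adds
$h(C)$ to the offset of the edge entering that leaf. We use the following
parameters. Modes are boolean, and all the others range over $\NN$.
\begin{itemize}
\item For each edge and each arrow of a written type: its offset or its mode.
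\item For each node $v$: $\delta_v$ and $h_v$, standing for $\delta(v)$ and $h(A_v)$.
\item For each binder $v$ with body $P$: $c_v$, standing for $h(A_P)-\delta(v)$.
\item For each variable $x$: $m_x$, and $c_x$, standing for $m_x+h(B_x)$.
\item For each type application $v$: $r_v$, standing for the level of its
argument, and an auxiliary parameter $\sigma_v$.
\end{itemize}

\subsection{Type graphs}

For each node $v$ we build a rooted acyclic graph $G_v$ whose unfolding represents
the core of $A_v$. Its arrows carry boolean parameters, and its edges are labelled
by sums of integer parameters. A \emph{copy} of a written type is a new tree with
the same parameters and with fresh names for its bound variables.
\begin{itemize}
\item For $v=x$, take a copy of the annotation of $x$.
\item For $v=\la x.P$, take a new arrow of mode $m_x$. Its left edge has label
$c_x$ and leads to a copy of the annotation of $x$. Its right edge has label $c_v$
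and leads to $G_P$.
\item For $v=\La\al.P$, take a new vertex $\forall\al$, with an edge labelled
$c_v$ leading to $G_P$.
\item For $v=PQ$, the root of $G_P$ is an arrow. Call its mode $m_v$, its left and
right labels $f_v$ and $g_v$, and its left subgraph $H_v$. Let $G_v$ be its right
subgraph.
\item For $v=P\{U\}$, the root of $G_P$ is some $\forall\al$. Add \emph{one} copy
of $U$. Redirect every edge entering a leaf $\al$ to the root of this copy, and add
$r_v$ to its label. Let $g_v$ be the resulting label of the edge leaving the root,
and let $G_v$ be the subgraph reachable through that edge.
\end{itemize}
The $\forall$-vertices of a graph have distinct names. These names differ from the
type variables that are free in $M$ or bound above $v$. Hence the last step performs
exactly the substitution for $\al$, with no capture.

Follow bodies and function parts from $v$ down to a variable. The graph $G_v$ is
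made of the annotation of that variable and of the material written along the way.
So it has at most $\min(|T_v|,2n)$ vertices.

Labels can be long sums, but they have short descriptions.

\begin{lem}\label{l-labels}
There is one equation for each $\sigma_v$ such that, given these equations, every
label equals a linear form with at most four terms. The graphs, with labels in this
form, can be built in total time $O(\min(N,n^2))$.
\end{lem}

\begin{proof}
Suppose that the argument of the type application $v$ is a type variable, and that
the leaf added at $v$ is later substituted for at the type application $v'$. Put
$\nxt(v)=v'$. This $v'$ is unique, because each graph is used only to build the graph
of the parent node, and the leaf is unreachable after $v'$. Impose
\[
\sigma_v=r_v+\sigma_{\nxt(v)},\qquad\text{or }\ \sigma_v=r_v\ \text{ if $\nxt(v)$ is undefined.}
\]
An edge whose label ends with $r_v$ points to the root of the copy added at $v$.
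Therefore every label is either a single parameter $c$, or has the form
$c+r_{v_1}+\dots+r_{v_k}$ with $v_{i+1}=\nxt(v_i)$. The latter equals
$c+\sigma_{v_1}-\sigma_{v_k}+r_{v_k}$. We store it as the triple $(c,v_1,v_k)$, which
is updated in constant time. Each step of the construction then takes time linear in
the graphs and the written type involved.
\end{proof}

\subsection{Unification constraints}

\begin{lem}\label{l-unif}
Let $G$ and $G'$ be type graphs that unfold to the same system F type. In time
$O(|G|+|G'|)$ one can compute a set $\mathcal U(G,G')$ of equations between labels and
between modes, which holds exactly when the decorated unfoldings are equal.
\end{lem}

\begin{proof}
Let $\sim$ be the least equivalence on vertices that relates the two roots and
relates corresponding children of related vertices. Ignore the names of variables.
``Having the same unfolded shape'' is such an equivalence, so related vertices have the
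same connective and the same height.

Let $\mathcal U(G,G')$ equate the mode and the outgoing labels of each vertex with
those of a representative of its class. If these equations hold, then the unfoldings
agree along every path. Conversely, if the unfoldings agree, then ``having the same
decorated unfolding'' contains $\sim$, so the equations hold.

To compute $\sim$, keep a list of pending pairs for each height, starting with the
pair of roots. Treat the heights in decreasing order. At each height, the classes are
the connected components of the pending pairs. For each vertex, pair its children with
the corresponding children of its representative. Each vertex creates at most two
pairs, so the time is linear.
\end{proof}

\subsection{Local typing constraints}

Besides the equations of Lemma~\ref{l-labels}, we impose
\[
\begin{array}{ll}
v=x,\text{ bound at }b:&\delta_v=\delta_b,\quad h_v=\delta_b+c_x;\\
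v\text{ a binder with body }P:&h_v=\delta_v,\quad h_P=\delta_v+c_v;\\
v=PQ:&h_P=\delta_v,\quad h_Q=\delta_v+f_v,\quad h_v=\delta_v+g_v,\quad\mathcal U(H_v,G_Q);\\
v=P\{U\}:&h_P=\delta_v,\quad h_v=\delta_v+g_v.
\end{array}
\]
We also impose \eqref{e-adm} on the arrows of written types and on the pairs
$(m_x,c_x)$. It then holds in every graph, since redirection only increases labels.

Read $A_v$ as $\pa^{h_v}$ followed by the unfolding of $G_v$. Then each line above says
exactly what the corresponding line of (T) says. By induction on $v$, the solutions of
these constraints correspond exactly to the data satisfying (T).

\subsection{Scope and bang constraints}

\textbf{Scope constraints.} For a node $v$, let $b(v)$ be the lowest binder strictly
above $v$ whose variable is written in $v$, if there is one. We impose only
$\delta_v\geq\delta_{b(v)}$. Any other binder relevant to $v$ lies above $b(v)$, and its
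variable is written in $b(v)$. So (S) follows by induction from the root.

The map $b$ is computed in time $O(n)$ as follows. Treat the binders in postorder. From
each node where the variable of the current binder is written, climb up to that binder
and assign it to the unassigned nodes below it on the way. An assigned node is merged
with its parent, so that later climbs skip it. These are union-find operations along a
tree known in advance, which take linear total time \cite{GT85}.

\textbf{Boolean constraints.} The set $\Bool(M)$ consists of the equations between modes
from Lemma~\ref{l-unif} and of the following:
\begin{itemize}
\item $m_x=1$, if $x$ occurs more than once;
\item $m_v=0$, if the argument of the application $v$ has two or more free occurrences
of term variables;
\item $m_v\leq m_z$, if it has exactly one, an occurrence of $z$.
\end{itemize}
One bottom-up pass gives, for each node, the number of its free occurrences and the sum
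of the indices of their variables. This identifies the case, and $z$, in time $O(n)$.

\textbf{Bang constraints.} Fix a solution $\mu$ of $\Bool(M)$. For each nonlinear
application $v$ whose argument has a free variable bound at $b$, impose
$\delta_b=\delta_v$. For each non-variable node $u$, let $v$ be the lowest nonlinear
application having $u$ in its argument, if there is one, and impose
$\delta_u\geq\delta_v+1$. The other inequalities in (B) follow by transitivity.

Let $\Lin(M,\mu)$ consist of all the constraints on integer parameters given in this
section, with the modes set to $\mu$, together with nonnegativity.

\begin{prop}\label{p-const}
$\Bool(M)$ and $\Lin(M,\mu)$ can be computed in time $O(\min(N,n^2))$, and:
\begin{enumerate}
\item The markings of $M$ correspond exactly to the pairs formed by a solution $\mu$ of
$\Bool(M)$ and an integer solution of $\Lin(M,\mu)$.
\item $\Lin(M,\mu)$ has $O(n)$ unknowns and $O(n)$ inequalities. Each constraint has the
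form $\ell=0$, $\ell\geq0$ or $\ell\geq1$, where $\ell$ is a sum of at most eight signed
unknowns.
\item If $\mu'\leq\mu$ both solve $\Bool(M)$, then every solution of $\Lin(M,\mu)$ solves
$\Lin(M,\mu')$.
\end{enumerate}
\end{prop}

\begin{proof}
The time bound and the first two items have been established above. For the third, the
only requirements that depend on $\mu$ are \eqref{e-adm} and the depth requirements in
(B). Each says that if a certain mode is $1$, then a fixed linear constraint holds.
\end{proof}

\section{Solving the constraints}

\subsection{Boolean and integer constraints}

$\Bool(M)$ consists of implications between parameters and of prescribed values.
Propagating the value $1$ along the implications takes linear time. It either reaches a
parameter required to be $0$, in which case $M$ is not typable, or yields the least
solution $\mu_0$. By Proposition~\ref{p-const}(3), replacing the modes of any marking by
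$\mu_0$ gives a marking with the same node depths and offsets. Its depth is no larger.

\begin{prop}\label{p-lp}
$M$ is typable if and only if $\mu_0$ exists and $\Lin(M,\mu_0)$ has a rational solution.
In that case $M$ has a derivation of depth $2^{O(n)}$.
\end{prop}

\begin{proof}
By Proposition~\ref{p-const}(2), a positive integer multiple of a solution is a solution.
So rational and integer solvability coincide, and Propositions~\ref{p-mark}
and~\ref{p-const} give the equivalence.

Let $k=O(n)$ be the number of unknowns. The solution set lies in the nonnegative orthant,
so it has a vertex if it is nonempty. By Cramer's rule and Hadamard's inequality, the
coordinates of a vertex have a common denominator and numerators of size at most $9^k$.
Clearing the denominator gives a marking of depth at most $9^k+1$.
\end{proof}

\subsection{Removing redundant equations}

There may be about $n^2$ equations, but they are homogeneous and involve only $O(n)$
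unknowns.

\begin{lem}\label{l-sparse}
One can select $O(n)$ equations of $\Lin(M,\mu_0)$ that imply all its equations, in time
polynomial in $n$. A randomized algorithm selects $O(n\log n)$ such equations in time
$\Ot(n^2)$, with probability at least $3/4$.
\end{lem}

The first assertion follows by choosing a basis with Gaussian elimination. The second is
proved in the Appendix. Since each constraint has bounded length, the remaining LP
instance has size $O(n)$ or $O(n\log n)$ respectively.

\subsection{Uniform markings}

The \emph{level of a position} in a type $A$ is $h(A)$ plus the sum of the offsets on the
path to that position. A marking is \emph{uniform} if, at each type application $P\{U\}$,
all occurrences in $A_P$ of the instantiated variable have the same level. For example,
all occurrences of $\al$ in $W$ have level $1$. Every marking of a simply typed term is
uniform.

\begin{theo}\label{t-uniform}
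In time $O(N)$ one can decide whether $M$ has a uniform marking, and if so compute one of
least depth. In particular, for terms without type applications, DLAL typing is decided
and a marking of least depth is found in time $O(N)$.
\end{theo}

\begin{proof}
Passing to $\mu_0$ preserves all levels, so we may fix these modes. As unknowns take the
depths $\delta_v$ and the levels of all positions in the types $A_v$ and
$A_x=\pa^{\delta_x+m_x}B_x$. For a type application $v$ with argument $C$, take also an
unknown $k_v$ for the common level of the instantiated variable, and the levels of the
positions of $\pa^{k_v}C$. There are $O(N)$ unknowns.

In each of these trees, require that the level does not decrease along an edge, and that
it increases along the left edge of an arrow of mode $1$. Require also
$h(A_x)\geq\delta_x+m_x$ and $h(\pa^{k_v}C)\geq k_v$. Condition (T) and uniformity then
amount to the following equalities between unknowns.
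\begin{itemize}
\item An occurrence of $x$ has depth $\delta_x$ and the levels of $A_x$.
\item At a binder $v$, the root of $A_v$ has level $\delta_v$. Its subtrees have the levels
of $A_x$ (for $\la x$) and of the type of the body.
\item At $v=PQ$, the root of $A_P$ has level $\delta_v$. Its two subtrees have the levels
of $A_Q$ and of $A_v$.
\item At $v=P\{U\}$, the root $\forall\al$ of $A_P$ has level $\delta_v$, and its leaves
$\al$ have level $k_v$. Each substituted copy of $U$ in $A_v$ has the levels of
$\pa^{k_v}C$. All other positions of $A_v$ keep their level from $A_P$.
\end{itemize}
Add the scope and bang constraints. We obtain $O(N)$ constraints $y\geq y'+e$ over $\NN$,
with $e\in\{0,1\}$. Draw an edge of weight $e$ from $y'$ to $y$ for each of them. The system
is solvable exactly when no strongly connected component contains an edge of weight $1$.
In that case, longest paths in the acyclic graph of components give the pointwise least
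solution, which minimizes the depth. All this takes linear time \cite{Tar72}.
\end{proof}

\section{Encoding linear programs}

\subsection{Additive systems}

An \emph{additive system} $\Sigma$ has unknowns $X_1,\dots,X_k$, a distinguished index $o$,
and equations of the form $X_i+X_j=X_l$, where indices may coincide. A \emph{solution} is
an assignment in $\NN$ that satisfies the equations and has $X_1\geq1$. The size $|\Sigma|$
is the number of unknowns and equations.

\begin{lem}\label{l-add}
An LP instance of size $s$ can be turned, in time $O(s)$ and also in logarithmic space,
into an additive system of size $O(s)$ that has a solution exactly when the instance is
feasible.
\end{lem}

\begin{proof}
Write the instance as $Ax\leq b$. By clearing denominators, it is feasible exactly when
\[
Ax^+-Ax^-+y=X_1b
\]
has a solution with $x^+,x^-,y$ over $\NN$ and $X_1\geq1$. Move the terms with negative
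coefficients to the other side. Introduce an unknown $Z$ with $Z+Z=Z$, so that $Z=0$.
Evaluate each side by additions, starting from $Z$, with a new unknown for each
intermediate result. A coefficient of $t$ bits costs $O(t)$ doublings and additions.
Finally, equate the two sides $Y$ and $Y'$ by $Y+Z=Y'$. Take $o=1$.
\end{proof}

\subsection{From additive systems to terms}

Put $\iota=\forall\al.\al\to\al$, $\bot=\forall\al.\al$ and $I=\La\beta.\la u^\beta.u$. We
represent the number $q$ by the decoration
\[
J_q=\forall\al.\al\fm\pa^q\al
\]
of $\iota$, so that composing functions adds the numbers. To compare the types of two terms
$P,Q$ of system F type $T$, we use the following term of type $\iota$:
\[
E_T(P,Q)=(\La\al.\la a^\al.\la b^\al.I)\{T\}\,P\,Q .
\]

\begin{lem}\label{l-E}
In any marking of a term containing $E_T(P,Q)$, the types $A_P$ and $A_Q$ have the same
core. Conversely, suppose that $P$ and $Q$ have markings whose types have the same core,
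and in which their common free variables are nonlinear and have the same types. Then these
extend to a marking of $E_T(P,Q)$ of type $J_0$, with all new nodes at depth $0$ and all new
variables linear.
\end{lem}

\begin{proof}
The types $B_a$ and $B_b$ have the forms $\pa^p\al$ and $\pa^q\al$. If $C$ decorates $T$,
then by (T) both $A_P$ and $A_Q$ consist of $C$ preceded by some $\pa$'s. For the converse,
let $C$ be the common core, and take $p=h(A_P)$ and $q=h(A_Q)$.
\end{proof}

Given $\Sigma$, take variables $x_1,\dots,x_k$ of type $\iota$ and $w$ of type $\bot$. Form
the following terms of type $\iota$:
\[
\begin{array}{lcll}
\mathsf{Self}_i&=&E_\iota(x_i,\ x_i\{\iota\}\,x_i)&\text{for each }i,\\[.5ex]
\mathsf{Sum}_{ijl}&=&E_\iota\bigl(x_l,\ \La\beta.\la z^\beta.\,x_i\{\beta\}(x_j\{\beta\}\,z)\bigr)
&\text{for each equation }X_i+X_j=X_l,\\[.5ex]
\mathsf{Pos}&=&E_\iota\bigl(x_1,\ \La\beta.\la z^\beta.(\la y^\bot.\,y\{\bot\to\beta\}\,y)\,w\bigr),\\[.5ex]
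\mathsf{Out}&=&E_{\iota\to\iota}(x_o\{\iota\},\ \la z^\iota.I).
\end{array}
\]
List them as $K_1,\dots,K_t$. Write $\nu x^T.P$ for $(\la g^{T\to\iota}.I)(\la x^T.P)$, which
binds $x$ while keeping the type $\iota$. Define
\[
M_\Sigma=\nu w^\bot.\nu x_1^\iota\dots\nu x_k^\iota.\
E_\iota(K_1,E_\iota(K_2,\dots E_\iota(K_t,I)\dots)).
\]
This term is closed, and the types of its subterms have bounded size. So its annotated size
is $O(|\Sigma|)$. It can be produced in linear time, and also in logarithmic space.

\begin{prop}\label{p-enc}
$M_\Sigma$ is typable if and only if $\Sigma$ has a solution. In that case the least depth
of a derivation is the minimum of $\max(1,X_o)$ over all solutions.
\end{prop}

\begin{proof}
By Proposition~\ref{p-mark} we may work with markings.

\emph{From a marking to a solution.} All occurrences of $x_i$ have the same type, say
\[
\pa^a\forall\al.\pa^e(\pa^p\al\to_m\pa^q\al).
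\]
In $\mathsf{Self}_i$, the node $x_i\{\iota\}$ has type $\pa^{a+e}(\pa^pC\to_m\pa^qC)$ for
some $C$. Its argument must therefore have type $\pa^{a+e+m+p}C$. That argument is $x_i$,
whose level is $a$, so $e=m=p=0$. Thus the core of the type of $x_i$ is $J_q$, and we set
$X_i=q$. Every instance $x_i\{U\}$ now has a core $C\fm\pa^{X_i}C$. Applying it gives a
result whose level exceeds that of the argument by exactly $X_i$.

In $\mathsf{Sum}_{ijl}$, the level of the body of $\la z$ therefore exceeds that of $z$ by
$X_i+X_j$. By Lemma~\ref{l-E} the term $\La\beta.\la z\dots$ has core $J_{X_l}$, so this
difference is also $X_l$.

In $\mathsf{Pos}$, let $d$ be the depth of $\La\beta$. This node has core $J_{X_1}$, so the
body of $\la z$ has level $d+X_1$. The node $\la y$ contains $\beta$, so its depth is at
least $d$ by (S). The variable $y$ is nonlinear by (L), so its occurrences have level at
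least $d+1$. The level of an application or a type application is at least that of its
function part. Hence the body of $\la y$ has level at least $d+1$. By (T), the redex
$(\la y\dots)\,w$ has the same type as this body. So $d+X_1\geq d+1$, and $X$ is a solution.

In $\mathsf{Out}$, the term $\la z.I$ has a core $C\fm\pa^{X_o}C$, so $I$ has level at least
$X_o$. Since $I$ is a binder, its depth equals its level. The marking thus has depth at
least $X_o$. It also has depth at least $1$, because $x_1$ is nonlinear.

\emph{From a solution to a marking.} Bind $w$ and the $x_i$ at depth $0$ as nonlinear
variables, with $B_w=\bot$ and $B_{x_i}=J_{X_i}$. An instance of $x_i$ at $C$ then has depth
$1$ and type $\pa(C\fm\pa^{X_i}C)$. All other variables are linear, except $y$.
\begin{itemize}
\item In $\mathsf{Self}_i$, instantiate at $C=J_{X_i}$. The application to $x_i$ has depth $1$
and type $\pa^{1+X_i}J_{X_i}$.
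\item In the second argument of $\mathsf{Sum}_{ijl}$, put all non-variable nodes at depth $1$
and take $B_z=\beta$. Instantiate $x_j$ at $\beta$ and $x_i$ at $\pa^{X_j}\beta$. The type is
$\pa J_{X_i+X_j}=\pa J_{X_l}$.
\item In $\mathsf{Pos}$, put $\La\beta$, $\la z$, $\la y$ and the application to $w$ at depth
$0$. Take $B_z=\beta$ and $B_y=\bot$. At depth $1$, instantiate $y$ at
$\bot\fm\pa^{X_1-1}\beta$ and apply the result to $y$. Then $\la y$ has type
$\bot\fli\pa^{X_1}\beta$. Its application to $w$ satisfies (B), since $w$ is nonlinear and
bound at depth $0$. The second argument of $\mathsf{Pos}$ has type $J_{X_1}$.
\item In $\mathsf{Out}$, instantiate $x_o$ at $J_0$. Put $\la z$ at depth $0$ with $B_z=J_0$,
and both binders of $I$ at depth $X_o$. Then $\la z.I$ has type $J_0\fm\pa^{X_o}J_0$.
\end{itemize}
In each case the two arguments of $E$ have the same core. By Lemma~\ref{l-E}, each $K_i$ gets
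type $J_0$, and so does their combination. Each $\nu$ is marked at depth $0$, with $g$ linear
and with result type $J_0$.

The only binders of positive depth are those of the second arguments of $\mathsf{Sum}$ and of
the $I$ in $\mathsf{Out}$. Every node below them that contains their variable has the same
depth as they do, so (S) holds. The only nonlinear application is the one to $w$. The marking
has depth $\max(1,X_o)$.
\end{proof}

\subsection{The equivalence}

Propositions~\ref{p-const} and~\ref{p-lp} and Lemma~\ref{l-sparse} give one direction of the
main theorem. Lemma~\ref{l-add} and Proposition~\ref{p-enc} give the other.

\begin{theo}\label{t-main}
Let $M$ be a closed system F term of written size $n$ and annotated size $N$.
\begin{enumerate}
\item In time $O(\min(N,n^2))$ one can compute an LP instance that is feasible if and only if
$M$ is typable in DLAL.
\item Such an instance of size $O(n)$ can be computed in time polynomial in $n$. One of size
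$O(n\log n)$ can be computed in time $\Ot(n^2)$ with probability at least $3/4$.
\item Conversely, from an LP instance of size $s$ one can compute, in time $O(s)$ and also in
logarithmic space, a closed term of annotated size $O(s)$ that is typable in DLAL if and only
if the instance is feasible.
\end{enumerate}
\end{theo}

\begin{cor}
DLAL typing is decidable in time polynomial in the written size, and it is P-complete. For
every real $c\geq1$, it is decidable in time $O(N^c)$ if and only if LP is decidable in time
$O(s^c)$. For every real $c\geq2$, it is decidable in bounded-error randomized time $\Ot(n^c)$
if and only if LP is decidable in bounded-error randomized time $\Ot(s^c)$.
\end{cor}

\section{Bounding the depth}

Typability is easier than integer programming because solutions can be scaled. Prescribing a
depth, or a type, takes this freedom away. At depth $0$ nothing is hard: a term has a marking
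of depth $0$ exactly when no variable occurs twice, as one sees by setting all parameters to
$0$. The situation changes at depth $1$.

\begin{theo}\label{t-depth}
The following hold for both measures of size.
\begin{enumerate}
\item For each fixed $d\geq1$, it is NP-complete to decide whether a closed term has a DLAL
derivation of depth at most $d$. This remains true for terms known to be typable.
\item It is NP-complete to decide whether a closed term $M$ of type $W^-\to W^-$ satisfies
$\vdash M:W\fm\pa^dW$ for some $d$.
\item The maximum, over typable terms of size at most $s$, of the least depth of a derivation
is $2^{\Theta(s)}$.
\end{enumerate}
\end{theo}

\begin{proof}
For membership in NP, guess a solution $\mu$ of $\Bool(M)$. Add to $\Lin(M,\mu)$ the bounds on
the depths in case 1. In case 2, check the modes of $G_M$ and add equations fixing $h_M$ and
all its offsets, except the one corresponding to $d$. What remains is an integer program of
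polynomial size, and integer feasibility is in NP \cite{Pap81}.

For hardness we use positive one-in-three satisfiability, which is NP-complete \cite{Sch78}.
Given a set of triples of boolean variables, it asks for an assignment making exactly one
variable true in each triple. For each triple write $Y_a+Y_b+Y_c=X_1$, using one auxiliary
unknown. The resulting additive system $\Sigma$ always has a solution, with all $Y_a=1$ and
$X_1=3$. It has a solution with $X_1=1$ exactly when the instance is satisfiable.

(1) Add equations expressing $X_o=dX_1$. By Proposition~\ref{p-enc}, $M_\Sigma$ is typable, and
it has a derivation of depth at most $d$ exactly when $X_1=1$ is possible.

(2) Take $o=1$, and put $T=\iota\to\iota$ and $I'=\la u^\iota.u$. Let $M'_\Sigma$ be $M_\Sigma$
with the following term added to the list of the $K_i$, where $l$ is a variable of type $W^-$:
\[
E_{T\to T}\bigl(x_1\{T\},\ \la z^T.\,l\{\iota\}\,I'\,I'\bigr).
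\]
Let $M=\la l.(\la g^\iota.\varepsilon)\,M'_\Sigma$, where $\varepsilon$ is the empty Church word.

Suppose that $M$ has a marking of type $W\fm\pa^dW$. Then $l$ has type $W$, so
$l\{\iota\}I'I'$ has level exactly $1$. We extract a solution $X$ as in
Proposition~\ref{p-enc}. By Lemma~\ref{l-E}, the new node $\la z$ has a core
$C\fm\pa^{X_1}C$, so its body has level at least $X_1$. Hence $X_1=1$.

Conversely, given a solution with $X_1=1$, extend the marking of Proposition~\ref{p-enc} as
follows. Make $l$ linear of type $W$ and instantiate it at $J_0$. Put the two closed arguments
$I'$ at depth $1$, and $\la z$ at depth $0$ with $B_z=C=J_0\fm J_0$. Then $\la z$ has type
$C\fm\pa C$, which is the core of the instance of $x_1$ at $C$. Since $\varepsilon$ has type
$W$, we obtain $\vdash M:W\fm W$.

(3) The upper bound is in Proposition~\ref{p-lp}. For the lower bound take the equations
$X_i+X_i=X_{i+1}$ for $i<k$, with $o=k$. Then $M_\Sigma$ has annotated size $O(k)$ and least
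depth $2^{k-1}$.
\end{proof}

Part 2 prescribes the decoration $W$ exactly. It is a different problem from the domain
specification of \cite{ABT07}, where the decoration of the data type is left to the solver.

\appendix
\section{Proofs}

\begin{proof}[Proof of Proposition~\ref{p-mark}]
We use two operations on markings.

\emph{Raising} applies when all free term variables are linear. Add $1$ to the depth of every
node except the occurrences of free variables, and put a $\pa$ in front of every $A_v$. For each
free variable $x$, either make it nonlinear and keep $B_x$, or keep it linear and replace $B_x$
by $\pa B_x$. Conditions (T), (L) and (S) are preserved. So is (B), because a linear free variable
cannot occur in the argument of a nonlinear application. The depth of the marking grows by at most
$1$.

\emph{Lowering} applies when all non-variable nodes have positive depth, each free term variable
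occurs once, and the types of these occurrences begin with $\pa$. Subtract $1$ from all positive
depths and remove one $\pa$ from every $A_v$. Declare each free variable linear, with the new type
of its occurrence. Again (T), (L) and (S) are preserved. A nonlinear application had positive
depth, so by (B) its argument contains no free variable of the whole term, and (B) is preserved.
If the depth of the marking was at most $D$ with $D\geq1$, it is now at most $D-1$.

\medskip
\emph{From derivations to markings.} We argue by induction on the derivation. For (Id), use depth
$0$. For (Weak) and (Cntr), keep the marking. For the rules of $\fm$ and $\forall$ and for
$(\fli\mathrm{i})$, keep the markings of the premises and put the new node at depth $0$. A variable
that becomes bound still has its binder at depth $0$, so all conditions persist.

For $(\pa\mathrm{i})$, raise the marking of the premise. For $(\fli\mathrm{e})$, raise the marking
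of the right premise, making $z$ nonlinear, and put the application at depth $0$. It satisfies (B),
since $z$ occurs at most once by (L).

For $(\pa\mathrm{e})$, the variable $x$ is linear, so it occurs at most once in $P$. If it does not
occur, keep the marking of $P$. Otherwise graft the marking of $Q$ at its occurrence, which has the
same type $\pa A$. No variable of $Q$ is captured, so (S) holds. The occurrence of $x$ is not in the
argument of a nonlinear application, so (B) holds.

In every case the depth of the marking is at most that of the derivation.

\medskip
\emph{From markings to derivations.} By (Weak), it suffices to treat contexts that list exactly the
free variables. We argue by induction on the number of nodes plus the sum of their depths. When two
subterms share a variable, it is nonlinear by (L). We then rename its occurrences apart before
applying a rule with two premises, and use (Cntr) afterwards.

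\emph{Case 1: $M$ is a variable.} Use (Id), followed by $(\pa\mathrm{i})$ if the variable is
nonlinear. In the latter case $D\geq1$.

\emph{Case 2: the root is not a variable and has depth $0$.} The marking restricts to markings of the
immediate subterms. Unless the root is a nonlinear application, the induction hypothesis and the rule
for the root constructor give the result, with (Weak) if an abstracted variable does not occur. The
side condition of $(\forall\mathrm{i})$ is the eigenvariable condition.

Let the root be a nonlinear application $PQ$, with $A_P=A'\fli A$. By (B) we have $D\geq1$, and the
marking of $Q$ can be lowered. The induction hypothesis gives $;z:B_z\vdash Q:A'$ at depth at most
$D-1$, where $z$ may be absent. Apply the induction hypothesis to $P$ and conclude by
$(\fli\mathrm{e})$.

\emph{Case 3: the root has positive depth.} Let $Q_1,\dots,Q_k$ be the maximal nodes of depth $0$. All
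their strict ancestors have positive depth. By (S), no term or type variable written in $Q_i$ is bound
above $Q_i$. The free term variables of $Q_i$ are thus free in $M$. By the eigenvariable condition,
their types contain no variable bound above $Q_i$ either, and so neither does the type of $Q_i$.

Replace each $Q_i$ by a fresh linear variable $y_i$ of type $A_{Q_i}$. This gives a well typed term
$R$ with $M=R[Q_1/y_1,\dots,Q_k/y_k]$, and the substitution captures nothing. The $y_i$ are the only
free term variables of $R$, since every occurrence of a free variable of $M$ has depth $0$.

By (B), all nodes in the argument of a nonlinear application of positive depth have positive depth.
So no $y_i$ lies in such an argument, and $R$ inherits a marking. Each $A_{Q_i}$ begins with $\pa$,
because the parent of $Q_i$ has positive depth. Hence the marking of $R$ can be lowered, which
decreases the induction measure. The induction hypothesis followed by $(\pa\mathrm{i})$ gives
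\[
;y_1:A_{Q_1},\dots,y_k:A_{Q_k}\vdash R:A
\]
at depth at most $D$. The marking of $M$ also restricts to each $Q_i$, which therefore has a derivation
of type $A_{Q_i}$ and depth at most $D$. We conclude by $k$ uses of $(\pa\mathrm{e})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-sparse}, randomized part]
We use the following result \cite{Wie86,KS91}. Consider a consistent linear system over $\mathbb F_p$
with at most $s$ rows, columns and nonzero entries, where $p\geq s^3$. A solution can be found with an
expected number $\Ot(s^2)$ of field operations.

View the equations as $K=O(n^2)$ rows in $k=O(n)$ unknowns. We may assume that $n$ is large. Choose a
random prime $p\in[n^4,2n^4]$. Fix a nonzero minor of maximal order. Its absolute value is at most $8^k$,
so it has at most $3k$ prime factors. With probability $1-o(1)$, the rank modulo $p$ therefore equals the
rational rank. In that case, any set of rows spanning all rows modulo $p$ also spans them over
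$\mathbb Q$.

Work modulo $p$, and start from an empty set $B$ of rows. In each round, determine the set $V$ of rows
outside the span of $B$. Stop if $V$ is empty. Otherwise add to $B$ a sample of $2k$ rows drawn
independently and uniformly from $V$. Perform at most $\lceil\log_2(10K)\rceil$ rounds, so that
$|B|=O(n\log n)$.

To determine $V$, choose a uniform vector $y$ and solve $Bx=By$, giving the solver only $B$ and the
right-hand side. Then $z=y-x$ is uniform in the kernel of $B$. Rows in the span of $B$ vanish on $z$, and
any other row vanishes on $z$ with probability $1/p$. Evaluating all rows on $z$ thus finds $V$, with
error probability at most $K/p$. A round takes expected time $\Ot(n^2)$, and the total error probability
of this step over all rounds is $o(1)$.

It remains to show that a round at least halves $|V|$ in expectation. Let $V'$ be the next value of $V$.
Draw $2k+1$ independent rows from $V$, and call a draw \emph{essential} if it lies outside the span of $B$
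and the other draws. The last draw is essential with probability $\mathbb E|V'|/|V|$. By symmetry, every
draw is essential with this same probability. Essential draws are linearly independent, so there are at
most $k$ of them. Hence
\[
\mathbb E|V'|\leq\frac{k}{2k+1}\,|V|\leq\frac{|V|}{2}.
\]
After the last round, $\mathbb E|V|\leq1/10$, so $V$ is empty with probability at least $9/10$. Stopping
the algorithm at twenty times the bound on its expected running time loses at most $1/20$. The probability
of success is at least $17/20-o(1)\geq3/4$.
\end{proof}

\end{document}
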